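\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Sweeping Theorem\\ for Non-Piercing Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of Jordan curves in the plane is non-piercing if, for any two of the regions they enclose, removing one from the other leaves a connected set. Dalal, Gangopadhyay, Raman and Ray (SoCG 2024) showed that any curve in a finite non-piercing family can be shrunk to any point it encloses while the family stays non-piercing. Their proof reduces the problem to the sweeping theorem of Snoeyink and Hershberger for pseudocircles, whose proof is itself long. We give a short direct proof, in which one extremal argument finds the next move of the sweep. It does not use the theorem for pseudocircles, and with one step left out it proves that theorem as well.
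\end{abstract}

\section{Introduction}
\label{sec:intro}

Sweeping turns a question about a planar configuration into a sequence of local events. Bentley and Ottmann~\cite{BO} swept with a straight line, and Edelsbrunner and Guibas~\cite{EG} showed that it can pay to let the line bend. Once the sweep curve is flexible, one may ask that it behave at all times like a member of the arrangement being swept. It is then no longer clear that the sweep can always advance.

Snoeyink and Hershberger~\cite{SH} proved that it can for curves that pairwise cross at most twice. In particular, a member of a family of \emph{pseudocircles}, that is, of closed curves of this kind, can be shrunk to a point without ever crossing another member more than twice. This is now a standard tool; see for example~\cite{Flip,Pinchasi}. Dalal, Gangopadhyay, Raman and Ray~\cite{DGRR} extended it to curves that may cross arbitrarily often. Write $\tilde\alpha$ for the interior of a Jordan curve $\alpha$, and call a family \emph{non-piercing} if $\tilde\alpha\setminus\tilde\beta$ is connected for all members $\alpha,\beta$. Their main theorem is the following; formal definitions are in Section~\ref{sec:prelim}.

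\begin{theorem}[\cite{DGRR}]
\label{thm:main}
Let $\Gamma$ be a finite non-piercing family of curves in general position, let $\gamma\in\Gamma$, and let $P\in\tilde\gamma$. There is a sweep that shrinks $\gamma$ to $P$ and keeps the family non-piercing and in general position at all but finitely many times.
\end{theorem}

To our knowledge, the proof in~\cite{DGRR} is the only one so far. It takes a simplest arrangement in which the sweep is stuck and reroutes the other curves, in order to reduce to the theorem of Snoeyink and Hershberger. Most of the work lies in that theorem, which is reproved in~\cite{DGRR} by untangling minimal digons and triangles, with two main cases, the second of which has six subcases.

The proof given here never modifies a curve other than $\gamma$, and it uses only elementary plane topology. Its starting point is an argument of Snoeyink and Hershberger~\cite{SH}, also used in~\cite{DGRR}, for curves that pairwise cross at most \emph{once} inside $\gamma$. There one finds a triangular cell on $\gamma$ by passing from a \emph{half-triangle} to a smaller one, cut off by a curve that enters it. In general this fails, because the entering curve may turn around and leave by the side through which it came. Our observation is that a curve that turns around in this way encloses less of $\gamma$ than the curve it crosses. So if we always cut along the available curve that encloses the least of $\gamma$, the curves we need later do not turn around, and the descent goes through.

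The sweeping operations and the half-triangles come from~\cite{SH}. Step~2 of our sweep is the vertex bypassing of~\cite{DGRR}, carried out in two stages. Choosing a curve that cuts off a minimal arc of $\gamma$ is also how the single-crossing case begins in~\cite{DGRR}. What is new is to make such a choice at every stage of the descent, together with Lemma~\ref{lem:nest}, which shows that this suffices.

Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:sweeping} describes the operations. The main argument is in Section~\ref{sec:half}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:nonpiercing} and the theorem for pseudocircles in Section~\ref{sec:pseudo}, and conclude in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

A \emph{curve} is a Jordan curve in the plane. Its \emph{sides} are the two open components of its complement, and $\tilde\alpha$ is the bounded side of $\alpha$. A family is in \emph{general position} if any two curves meet in finitely many points, they cross at each of these, and no point lies on three curves. The empty set counts as connected.

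All these notions are invariant under homeomorphisms of the plane, and every finite plane graph can be made polygonal by such a homeomorphism~\cite[Chapter~10]{Moise}. We therefore assume that the curves are polygonal.

\smallskip\noindent{\bf Arrangement.}
The crossing points are the \emph{vertices}. They cut the curves into \emph{edges}, which we take to be closed; a curve without vertices counts as one edge. The components of the complement of the curves are the \emph{cells}. The sweep curve is always called $\gamma$, and $D=\gamma\cup\tilde\gamma$. A \emph{digon cell} or \emph{triangle cell on $\gamma$} is a cell in $D$ bounded by a cycle of two or three edges, respectively, one of which lies on $\gamma$.

A curve is \emph{inner} if it is contained in $\tilde\gamma$. It is \emph{visible} if some cell in $D$ has both an edge of that curve and an edge of $\gamma$ on its boundary.

\smallskip\noindent{\bf Sweeps.}
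A \emph{sweep that shrinks $\gamma$ to $P$} is a homotopy $(\gamma_t)_{0\le t\le1}$ from $\gamma$ to the constant map $P$ such that, for $t<1$, $\gamma_t$ is a curve with $P\in\tilde\gamma_t$, and $\gamma_t\subset\tilde\gamma_{t'}$ whenever $t'<t$. The family at time $t$ is $\Gamma$ with $\gamma$ replaced by $\gamma_t$. The point $P$ is allowed to lie on other curves.

\smallskip\noindent{\bf Pairs of curves.}
For two curves in general position, $\tilde\alpha\setminus\tilde\beta$ is connected exactly when at most one cell of their arrangement is inside $\alpha$ and outside $\beta$. So it does not matter whether boundaries are included in this set. Part~(b) below, with this proof, appears in~\cite[Lemma~3]{BRR}.

\begin{lemma}
\label{lem:pair}
Let $\alpha$ and $\beta$ be in general position.
\begin{enumerate}[(a)]
\item If they cross at most twice, every side of $\alpha$ meets every side of $\beta$ in a connected set. In particular, they are non-piercing.
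\item If $\tilde\beta\setminus\tilde\alpha$ is connected, then so is $\tilde\alpha\setminus\tilde\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the two curves form three or four cells, and any two of these lie on opposite sides of one of the curves. For (b) we may thus assume that there are $2k>0$ crossings. The $k$ arcs of $\beta$ inside $\alpha$ cut $\tilde\alpha$ into $k+1$ cells, and likewise $\tilde\beta$ is cut into $k+1$ cells. Discarding the cells inside both curves leaves equally many in each.
\end{proof}

\section{Sweeping}
\label{sec:sweeping}

We use three operations. Each chooses a set $K\subset D\setminus\{P\}$ and replaces $\gamma$ by the inner boundary $\gamma'$ of a thin regular neighbourhood of $\gamma\cup K$. The neighbourhood avoids $P$ and all vertices not in $\gamma\cup K$.
\begin{enumerate}[(i)]
\item \emph{Take a loop on $\beta$.} Here $K$ is an arc through a cell $C\subset D$ from a point of $\gamma$ to a point of another curve $\beta$, neither point being a vertex. We allow this only if $\beta$ is inner or $C\subseteq\tilde\beta$.
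\item \emph{Bypass a digon cell.} Here $K$ is the closure of a digon cell on $\gamma$.
\item \emph{Bypass a triangle cell.} Here $K$ is the closure of a triangle cell on $\gamma$.
\end{enumerate}

Identify the annulus between $\gamma$ and $\gamma'$ with $\mathbb S^1\times[0,1]$, with $\gamma$ at the bottom. We can do this so that the other curves appear as disjoint vertical segments together with one further figure. In (i) this is a $\vee$ with both ends on the top, in (ii) a $\wedge$ with both ends on the bottom, and in (iii) a $\times$ formed by two curves running from bottom to top. The operation is performed by moving $\gamma$ up through the circles $\gamma_t=\mathbb S^1\times\{t\}$. General position fails just once, at the apex of the $\vee$ or $\wedge$ or at the centre of the $\times$.

\begin{lemma}
\label{lem:ops}
A non-piercing family remains non-piercing during each operation, apart from this one instant.
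\end{lemma}

\begin{proof}
Fix a curve $\beta\ne\gamma$. If $\beta$ is inner, it crosses $\gamma_t$ at most twice, and Lemma~\ref{lem:pair}(a) applies. Otherwise, from every point of $\tilde\beta$ in the annulus there is a descending path in $\tilde\beta$ to the bottom. Indeed, the only possible obstacle is a $\vee$ on $\beta$ with $\tilde\beta$ above it, and the condition $C\subseteq\tilde\beta$ in (i) rules this out. Hence every point of $\tilde\beta\setminus\tilde\gamma_t$ is joined, within that set, to its connected subset $\tilde\beta\setminus\tilde\gamma$. So $\tilde\beta\setminus\tilde\gamma_t$ is connected, and Lemma~\ref{lem:pair}(b) applies.
\end{proof}

\section{Half-Triangles}
\label{sec:half}

In this section $\Gamma$ is any finite family in general position in which \emph{no inner curve is visible}. We note one consequence.
\begin{enumerate}[(V)]
\item Let $R\subseteq D$ be a disk bounded by edges, at least one of them on $\gamma$. If no curve that crosses $\gamma$ meets the interior of $R$, then this interior is a cell.
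\end{enumerate}
Otherwise the cell of $R$ along that edge of $\gamma$ would have an edge of an inner curve on its boundary.

\smallskip\noindent{\bf Spokes.}
A \emph{spoke} is an edge in $D$ that belongs to a curve other than $\gamma$ and has an end on $\gamma$. It is a \emph{chord} if both ends are on $\gamma$.

A spoke $e$ that is not a chord runs from its \emph{root} on $\gamma$ to its \emph{tip} in $\tilde\gamma$, where it meets another curve $\beta_e$, its \emph{blocker}. The blocker is visible through a cell alongside $e$, so it is not inner, and therefore it crosses $\gamma$. Let $B_e$ be the side of $\beta_e$ that does not contain the root. The \emph{weight} of $e$ is
\[
w(e)=\text{the length of }\gamma\cap B_e .
\]
A chord has weight $0$ and no blocker, and we call an arbitrary one of its ends its tip.

\smallskip\noindent{\bf The half-triangles of a spoke.}
Let $e$ be a spoke with tip $v$. If $e$ is not a chord, follow $\beta_e$ from $v$ in both directions until it first reaches $\gamma$. These two arcs and $e$ cut $D$ into three closed disks, and the two that contain $e$ are the \emph{half-triangles} of $e$. Each is bounded by $e$, an arc $s$ of $\beta_e$, and an arc $J$ of $\gamma$. Along $s$ it lies on the side of $\beta_e$ opposite to $B_e$. See Figure~\ref{fig:half}. If $e$ is a chord, its half-triangles are the two closed disks into which it cuts $D$, and we put $s=\{v\}$.

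In both cases the two half-triangles intersect exactly in $e$. At each of its corners, a half-triangle $T$ fills just one of the four quadrants formed by the two curves crossing there. Since nothing crosses the edge $e$ between its ends, we have:
\begin{enumerate}[(H)]
\item A curve coming from the interior of $T$ can reach the boundary of $T$ only by crossing $s$ or $J$ at an interior point of that arc.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\begin{scope}
  \begin{scope}
    \clip (0,0) circle (2);
    \fill[blue!10] (-2,0.8) rectangle (2,2);
    \fill[black!8] (0,-2) rectangle (2,0.8);
  \end{scope}
  \draw[thick] (0,0) circle (2);
  \draw[thick,blue] (-2.15,0.8) -- (2.15,0.8);
  \draw[very thick] (0,-2) -- (0,0.8);
  \draw[dashed] (0,0.8) -- (0,1.3);
  \fill (0,0.8) circle (1.6pt);
  \node at (-0.22,1.0) {$v$};
  \node at (-0.22,-0.6) {$e$};
  \node at (1.0,0.58) {$s$};
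  \node at (1.0,-0.45) {$T$};
  \node at (1.85,-1.3) {$J$};
  \node at (0.55,1.45) {$B_e$};
  \node at (-2.42,0.8) {$\beta_e$};
  \node at (-1.8,-1.35) {$\gamma$};
\end{scope}
\begin{scope}[xshift=5.6cm]
  \begin{scope}
    \clip (0,0) circle (2);
    \fill[blue!10] (-2,0.8) rectangle (2,2);
  \end{scope}
  \fill[red!18] (0.45,0.8) arc (180:360:0.5 and 0.9) -- cycle;
  \draw[thick] (0,0) circle (2);
  \draw[thick,blue] (-2.15,0.8) -- (2.15,0.8);
  \draw[very thick] (0,-2) -- (0,0.8);
  \draw[thick,red] (0.45,1.15) -- (0.45,0.8)
       arc (180:360:0.5 and 0.9) -- (1.45,1.1);
  \draw[very thick] (0.95,-1.76) -- (0.95,-0.1);
  \fill (0,0.8) circle (1.6pt);
  \fill (0.95,-0.1) circle (1.6pt);
  \node at (-0.22,1.0) {$v$};
  \node at (-0.22,-0.6) {$e$};
  \node at (0.72,-1.0) {$f$};
  \node at (1.17,-0.3) {$u$};
  \node at (0.95,0.42) {$L$};
  \node at (0.36,0.22) {$c$};
  \node at (0.5,1.42) {$\beta_f$};
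\end{scope}
\end{tikzpicture}
\caption{Left: a half-triangle $T$ of the spoke $e$. Right: the blocker of $f$ turns around inside $T$, which forces $w(f)<w(e)$.}
\label{fig:half}
\end{figure}

We will assume that the following holds for the spokes $e,f$ under consideration.
\begin{equation}
\tag{$*$}\label{eq:star}
\text{If $e$ and $f$ have distinct blockers, then $B_f\setminus\overline{B_e}$ is connected.}
\end{equation}

\begin{lemma}
\label{lem:nest}
Let $T$ be a half-triangle of a spoke $e$ with tip $v$. Let $f\subset T\setminus\{v\}$ be a spoke with $w(f)\ge w(e)$, and assume \eqref{eq:star}. Then $f$ has a half-triangle contained in $T\setminus\{v\}$.
\end{lemma}

\begin{proof}
Suppose that $f$ is a chord, or that we can get from the tip of $f$ to $\gamma$ along $\beta_f$ while staying in $T\setminus\{v\}$. Either way we obtain an arc across $D$ that lies in $T\setminus\{v\}$. Together with a subarc of $J$ it bounds a disk in $T\setminus\{v\}$, and this disk contains a half-triangle of $f$.

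So let $f$ be a spoke other than a chord. Its tip $u$ lies in the interior of $T$ or in the interior of $s$. If $u\in s$ and $\beta_f=\beta_e$, we get to $\gamma$ by following $s$ away from $v$. Otherwise $u$ lies on an arc $c$ of $\beta_f$ that runs through the interior of $T$ and has its ends on the boundary; possibly $u$ is one of these ends. If an end of $c$ is on $J$, we get to $\gamma$ by following $c$. By (H), the only other possibility is that $\beta_f$ crosses $s$ at both ends of $c$. We show that this cannot happen.

If it does, then $e$ is not a chord, $\beta_f\ne\beta_e$, and $c$ together with a subarc of $s$ bounds a disk $L\subset T$ disjoint from $\gamma$. The edge $f$ starts on $\gamma$ and meets the boundary of $L$ only at $u$. Thus it arrives at $c$ from outside $L$ and, by definition, from outside $B_f$. So along $c$ the disk $L$ lies on the side $B_f$. Along $s$ it lies on the side opposite to $B_e$, as $T$ does. Hence the interior points of $L$ near an end of $c$ belong to
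\[
W=B_f\setminus\overline{B_e}.
\]
The set $W$ is connected by \eqref{eq:star}, and it misses the boundary of $L$, which lies on $\beta_e\cup\beta_f$. Therefore $W\subset L$. In particular $W$ misses $\gamma$, that is,
\[
\gamma\cap B_f\subseteq\overline{B_e}.
\]
A crossing of $\gamma$ with $\beta_f$ then lies in $B_e$, since it is not on $\beta_e$. Next to it there is a piece of $\gamma$ that is in $B_e$ but not in $B_f$. This gives $w(f)<w(e)$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:cell}
Suppose that some spoke avoids $P$, and that \eqref{eq:star} holds for all spokes $e,f$ that avoid $P$. Then there is a digon cell or a triangle cell on $\gamma$ whose closure avoids $P$.
\end{lemma}

\begin{proof}
Call a half-triangle $T$ of a spoke $e$ \emph{good} if $P\notin T$ and no spoke in $T$ is lighter than $e$. A good half-triangle exists. Indeed, take a lightest spoke avoiding $P$; its two half-triangles meet only in that spoke, so one of them avoids $P$.

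Let $T$ be a good half-triangle that is minimal under inclusion, with $e,v,s,J$ as above. Suppose that some spoke lies in $T\setminus\{v\}$, and let $f$ be a lightest one. As $T$ is good, $w(f)\ge w(e)$, so by Lemma~\ref{lem:nest} the spoke $f$ has a half-triangle in $T\setminus\{v\}$. This half-triangle is good by the choice of $f$, contrary to the minimality of $T$.

Hence every spoke in $T$ contains $v$. A vertex in the interior of $J$ would send a spoke into the interior of $T$, and by (H) that spoke could not reach $v$. So $J$ is a single edge. If $e$ is not a chord, the last edge of $s$ before $\gamma$ is a spoke and so contains $v$, which means that $s$ is a single edge too. By (H), no curve now passes from the interior of $T$ to its boundary, and by (V) this interior is a cell. It is a digon cell if $e$ is a chord and a triangle cell otherwise.
\end{proof}

\section{Sweeping Non-piercing Regions}
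\label{sec:nonpiercing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We repeatedly perform the first of the following steps that applies. By Lemma~\ref{lem:ops} the family stays non-piercing.

\smallskip\noindent{\bf Step 1.} \emph{Some inner curve is visible.} Take a loop on it, along an arc that avoids $P$.

\smallskip\noindent{\bf Step 2.} \emph{Some spoke $e$ avoids $P$, is not a chord, and has its root inside its blocker.} A cell alongside $e$ then lies in $\tilde\beta_e$, so we may take a loop on $\beta_e$ along an arc running close beside $e$. The thin strip between $e$ and this loop is a triangle cell on the new sweep curve, and its closure avoids $P$. Bypass it. The tip of $e$ is now outside the sweep curve.

\smallskip\noindent{\bf Step 3.} \emph{Some spoke avoids $P$.} Since Step~2 does not apply, $B_e=\tilde\beta_e$ for every spoke $e$ that avoids $P$ and is not a chord. So \eqref{eq:star} holds for these spokes because the family is non-piercing. Bypass the cell given by Lemma~\ref{lem:cell}.

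\smallskip
Let $m$ be the number of inner curves, $n$ the number of vertices in $\tilde\gamma$, and $k$ the number of vertices on $\gamma$. Neither $m$ nor $n$ ever increases. Step~1 lowers $m$ and Step~2 lowers $n$, and each raises $k$ by $2$. Step~3 either lowers $k$, or lowers $n$ and leaves $k$ unchanged. Thus $3(m+n)+k$ drops at every step, and the process stops.

At that point no inner curve is visible and every spoke contains $P$. Consider an arc in which another curve runs across $D$. Its first and last edges are spokes, so it is either a chord through $P$ or the union of two spokes with common tip $P$. Hence there are at most two such arcs, and if there are two, they belong to different curves and cross only at $P$. By (V), the pieces into which they cut $D$ are cells. Up to a homeomorphism, then, $D$ is a round disk with centre $P$, which the other curves meet in at most two diameters. Shrink $\gamma$ to $P$ through concentric circles. These are in general position with the other curves and cross each of them at most twice, so the family stays non-piercing by Lemma~\ref{lem:pair}(a).

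The finitely many operations, followed by this last motion, form the required sweep.
\end{proof}

\noindent{\bf Remark.}
The proof works unchanged on the sphere, with $\tilde\alpha$ any chosen side of $\alpha$. Replacing every region by its complement preserves the non-piercing property, because $A^c\setminus B^c=B\setminus A$. Applying the theorem to the complements gives the outward sweep of~\cite{DGRR}, in which $\gamma$ expands towards a prescribed exterior point, such as the point at infinity.

\section{Sweeping Pseudocircles}
\label{sec:pseudo}

The same argument proves the theorem of Snoeyink and Hershberger for closed curves, which is the form of it that is reproved in~\cite{DGRR}.

\begin{theorem}[\cite{SH}]
\label{thm:SH}
Let $\Gamma$ be a finite family of pseudocircles in general position, let $\gamma\in\Gamma$, and let $P\in\tilde\gamma$. There is a sweep that shrinks $\gamma$ to $P$ such that, at all but finitely many times, the curves are pseudocircles in general position.
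\end{theorem}

\begin{proof}
Follow the proof of Theorem~\ref{thm:main}, but omit Step~2. That step served only to ensure \eqref{eq:star}, which for pseudocircles always holds, by Lemma~\ref{lem:pair}(a). In the remaining steps, $\gamma$ gains crossings only when it takes a loop on an inner curve, and it then crosses that curve exactly twice.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Both sweeping theorems follow from Lemma~\ref{lem:cell}, which needs only the connectivity condition \eqref{eq:star}. The proof is constructive, and the number of operations is linear in the number of curves and vertices. It gives no useful bound on how often the sweep curve crosses a single other curve, since Step~2 may add crossings with the same curve many times. In particular, it does not answer the question from~\cite{DGRR} of whether non-piercing curves with at most $k$ crossings per pair can be swept with at most $2k$ crossings per pair.

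\end{document}
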